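\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Universal Compression of Trees and Graphs]{Universal Grammar-Based Compression of Trees and Graphs of Bounded Clique-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single polynomial-time grammar-based code is shown to be universal for all finite-state sources of trees and graphs of bounded clique-width. In particular, it uses the information-theoretic minimum plus $o(n)$ bits on every class of bounded clique-width that is hereditary or definable in monadic second-order logic, without knowing the class. Another $o(n)$ bits suffice to answer any fixed monadic second-order query in constant time. If one-way functions exist, then bounded treewidth is the exact limit of such a theorem among minor-closed classes.

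\smallskip
\noindent \textbf{Keywords.} Grammar-based compression, universal source coding, clique-width, monadic second-order logic, succinct data structures
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{\bf Universal compression of strings and trees.}
A code is universal for a family of sources if it compresses the output of each of them optimally, up to lower order terms. For strings the standard family is that of all finite-state sources, whose states may be hidden. The code of Ziv and Lempel \cite{ZL78} and the grammar-based codes of Kieffer and Yang \cite{KY00} are universal for it.

Zhang, Yang and Kieffer \cite{ZYK14} formulated the corresponding problem for structured data and solved it for certain sources of binary trees; see also \cite{GHLS19}. Hucke, Lohrey and Seelbach Benkner \cite{HLS19} introduced tree processes, in which a node depends on the last $k$ steps of the path that leads to it. They showed that a grammar-based code attains the associated empirical entropy $H_k$. The hypersuccinct trees of Munro, Nicholson, Seelbach Benkner and Wild \cite{MNSW21} are universal for several families of unlabeled trees and support navigation in constant time.

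These results concern ordered trees, and even there they do not cover all finite-state sources. A tree process sees neither hidden states nor the siblings of a node. For instance, a caterpillar whose leaves carry two labels in alternation has $H_k=\Theta(n)$ for every fixed $k$ \cite{HLS19}, although a tree automaton describes it completely.

\medskip

\paragraph{\bf Optimal encodings of graphs.}
Let $\C_n$ be the set of $n$-vertex members of a class $\C$, up to isomorphism. Encodings of length $(1+o(1))\log|\C_n|$ are known for monotone separable classes \cite{BF10} and for classes of bounded genus \cite{Lu14}. Lu \cite{Lu23} gave one scheme that is optimal for many minor-free classes at once. Closest to our setting is the work of Chakraborty, Jo, Sadakane and Satti \cite{CJSS21,CJSS24}. Improving on Kamali \cite{Kam18}, they gave succinct data structures for the graphs of clique-width at most $k$ and for particular subclasses, such as the distance-hereditary graphs. All these bounds concern the worst case within a class. Universal codes for random graphs \cite{CS12,DA20} address Erd\H{o}s--R\'enyi graphs and locally tree-like graphs.

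\medskip

\paragraph{\bf A universal code for all finite-state sources.}
We consider directed graphs with colored vertices and edges and of bounded clique-width. This includes strings, ordered and unordered trees, graphs of bounded treewidth, and dense graphs such as cographs. A finite-state source gives each graph a weight that a weighted tree automaton can compute from a clique-width expression. Normalizing the weights of the graphs with $n$ vertices yields a distribution $P_n$. Our main result (Theorem~\ref{thm-main}) is one polynomial-time encoder $E$ such that for every such source and every $n$-vertex graph $G$ with $P_n(G)>0$,
\begin{equation}\label{eq-main}
|E(G)| \le -\log P_n(G)+o(n).
\end{equation}
No code has expected length below the entropy of $P_n$, so only the error term can be improved.

Every class $\C$ of bounded clique-width that is definable in counting monadic second-order logic (CMSO) is a finite-state source, and \eqref{eq-main} then reads $|E(G)|\le\log|\C_n|+o(n)$. This is an analogue of Courcelle's theorem for compression. The same encoder meets the same bound on every hereditary class of bounded clique-width, even an undecidable one. We prove four further results.
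\begin{itemize}
\item Every hereditary class of bounded clique-width has an exponential growth rate. So does every context-free class of graphs, along the residue classes of a suitable modulus (Theorem~\ref{thm-growth}).
\item On connected graphs of bounded degree, and hence on ordered trees, a variant of $E$ is optimal for context-free classes, which need not be finite-state (Theorem~\ref{thm-cf}).
\item With $|E(G)|+o(n)$ bits one can test any fixed CMSO query in constant time and search for its next solution in constant time (Theorem~\ref{thm-queries}).
\item If one-way functions exist, then all definable classes of colored graphs from a minor-closed class can be compressed optimally in polynomial time if and only if that class has bounded treewidth (Corollary~\ref{cor-dichotomy}).
\end{itemize}

The code cuts the graph into small pieces and encodes them by frequency, as in \cite{MNSW21}. The difficulty lies in the analysis. We know neither the hidden states nor the number of graphs in the class. Moreover, permuting the pieces need not give new graphs, so the usual argument by type classes fails. Instead, we complete every piece to a small output of the same source and compare weights (Lemma~\ref{lemma-product}). For pieces of size $\log n$ this bounds the code length. For pieces of size $n$ inside a much larger graph it bounds the normalizing constant of $P_n$ from below. The two bounds match. Shrinking a graph while preserving its logical type is a known technique; see e.g.\ \cite{San17}.

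The source is fixed while $n$ grows. Thus we recover the bound $H_k+o(n)$ of \cite{HLS19} for fixed $k$ and a fixed alphabet, but not for growing ones. In general we give no rate for the term $o(n)$ in \eqref{eq-main}.

\section{Preliminaries}

Logarithms are to base $2$, and $[K]=\{1,\dots,K\}$. Constants in asymptotic notation may depend on the source and on the width, but not on the input.

\subsection{Empirical entropy}

Let $(p_1,\dots,p_m)$ be a tuple in which $p$ occurs $m_p$ times. Its unnormalized empirical entropy is $H(p_1,\dots,p_m)=\sum_j\log(m/m_{p_j})$. By Shannon's inequality, every function $q\ge0$ with $\sum_p q(p)\le L$ satisfies
\begin{equation}\label{eq-shannon}
H(p_1,\dots,p_m)\le m\log L-\sum_{j=1}^m\log q(p_j).
\end{equation}

\subsection{Structures, layouts, and terms}

Fix a finite set $\Gamma$ of colors. A \emph{structure} is a pair $G=(V,\mu)$, where $V$ is finite and non-empty and $\mu:V^2\to\Gamma$. The values $\mu(v,v)$ serve as vertex colors. We write $|G|=|V|$, and $G[X]$ is the substructure induced by $X\subseteq V$. A class is \emph{hereditary} if it is closed under induced substructures. An \emph{encoder} maps structures into a prefix-free set of bit strings such that inputs with the same output are isomorphic.

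Two vertices $u,u'$ \emph{agree on} $W$ if $\mu(u,v)=\mu(u',v)$ and $\mu(v,u)=\mu(v,u')$ for all $v\in W$. The \emph{classes} of $X\subseteq V$ are its equivalence classes under agreement on $V\setminus X$. Their number is $\kappa(X)$. Note that $\kappa(X\cup X')\le\kappa(X)+\kappa(X')$.

A \emph{layout} of $X$ is an ordered full binary tree with leaf set $X$. The set of leaves below a node $u$ is $V_u$, and the \emph{width} of the layout is $\max_u\kappa(V_u)$. The width of $G$ is the least width of a layout of $V$. For graphs this is the module-width, which is within a factor two of the clique-width \cite{Rao08}. Bounded treewidth implies bounded width \cite{CE12}.

A \emph{ported structure} is a structure in which every vertex carries a positive integer, its \emph{port}. Isomorphisms of ported structures preserve ports. A \emph{$K$-term} is a binary tree that builds a ported structure with ports in $[K]$. A leaf creates one vertex with a color and a port. An inner node takes the disjoint union of the values of its children. It then colors every pair with one vertex on each side, as a function of the direction and the two ports. Finally, it applies a map $[K]\to[K]$ to the ports of each side. The resulting structure, without ports, is $\val(t)$. There are finitely many operations, so a $K$-term with $n$ leaves can be written with $D_Kn$ bits for a constant $D_K\ge1$.

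The shape of a $K$-term is a layout of width at most $K$. Conversely, every layout of $V$ of width at most $K$ is the shape of a $K$-term for $G$: at node $u$, use the classes of $V_u$ as ports, numbered in any order.

\begin{lemma}\label{lemma-layout}
There is an algorithm that, given a structure of width $k$ with $n$ vertices, finds a layout of width at most $2^{2|\Gamma|k}$ in time $n^{\Oh(k)}$.
\end{lemma}

\begin{proof}
Let $M_a$ be the $0$-$1$ matrix of color $a$. Let $\rho(X)$ be the sum, over all $a$, of the $\mathbb{F}_2$-ranks of $M_a[X,V\setminus X]$ and $M_a[V\setminus X,X]$. This function is symmetric and submodular, $\rho(\emptyset)=0$, and $\log\kappa(X)\le\rho(X)\le2|\Gamma|\kappa(X)$ for $X\neq\emptyset$. For every integer-valued symmetric submodular function that vanishes on $\emptyset$, the algorithm of Oum and Seymour \cite{OS07} finds in time $n^{\Oh(r+1)}$ a binary tree with $\rho(V_u)\le r$ for all $u$, if one exists. We try $r=0,1,2,\dots$
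\end{proof}

\subsection{Sources}

A \emph{weighted automaton} $\A$ on $K$-terms has a finite set of states. A run assigns a state to every node of a term. Each node then gets a non-negative real weight, which depends on its operation, its state and the states of its children. The weight of the run is the product of these weights and a non-negative final weight of the root state. We write $\A(t)$ for the sum of the weights of all runs on $t$.

We consider three kinds of isomorphism-invariant functions $w\ge0$ on structures.
\begin{itemize}
\item $w$ is \emph{hereditary} if it is the indicator function of a hereditary class of bounded width.
\item $w$ is \emph{finite-state} if its support has bounded width and for every $K$ there is a weighted automaton with $\A(t)=w(\val(t))$ for all $K$-terms $t$.
\item $w$ is \emph{context-free} if there are $K$ and $\A$ such that, with $\max\emptyset=0$,
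\begin{equation}\label{eq-cf}
w(G)=\max\{\A(t)\mid t\text{ is a $K$-term with }\val(t)\cong G\}.
\end{equation}
\end{itemize}
Every finite-state function satisfies \eqref{eq-cf} for each sufficiently large $K$.

A \emph{source} of the respective kind is a function $f(G)=w(G)$ or $f(G)=w(G)/|\Aut(G)|$. The second form describes drawing a structure on the vertex set $[n]$ and then forgetting the vertex names. Let
$$Z_n=\sum_{|G|=n}f(G)\qquad\text{and}\qquad P_n(G)=f(G)/Z_n,$$
where the sum is over isomorphism classes. Counting terms and runs shows that $Z_n\le2^{\Oh(n)}$. We require that $Z_n\ge2^{-\Oh(n)}$ whenever $Z_n>0$. This is automatic if $f=w$. For the second form and an indicator function $w$, it says that there are no or at least $n!/2^{\Oh(n)}$ members on the vertex set $[n]$.

We use the automata form of Courcelle's theorem \cite{CE12}. For every CMSO formula and every $K$, there is a deterministic bottom-up tree automaton that reads a $K$-term $t$, whose leaves are annotated with the values of the free variables, and accepts exactly if the formula holds in $\val(t)$. Hence, for every CMSO formula $\varphi$ and reals $\lambda_i>0$, the function
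\begin{equation}\label{eq-mso}
w(G)=\sum_{G\models\varphi(S_1,\dots,S_r)}\lambda_1^{|S_1|}\cdots\lambda_r^{|S_r|}
\end{equation}
is finite-state, provided that its support has bounded width.

\begin{example}\label{ex-sources}
For $r=0$, \eqref{eq-mso} gives the uniform distribution on a definable class, such as the $3$-connected $3$-colorable graphs of treewidth at most $5$. A $k^{th}$-order tree process \cite{HLS19} is obtained with one set $S_i$ for each combination of a $k$-history, a label and a degree that has positive probability $\lambda_i$. For a hidden Markov model on trees, $S_i$ is the set of nodes at which the $i^{th}$ transition is used.
\end{example}

\section{Block grammars and compression of structures}

\subsection{Decomposition into blocks}

A \emph{block} of a binary tree is either the subtree at a node $u$, or this subtree minus the subtree at a proper descendant $v$ of $u$. A block of the second kind is a \emph{context} with \emph{hole} $v$. A \emph{decomposition} is a family of node-disjoint blocks that contain all leaves. If it has $m$ blocks, then at most $m-1$ nodes lie in no block.

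Let $k^+=k|\Gamma|^{2k}$. In a layout of width at most $k$ we have
\begin{equation}\label{eq-context}
\kappa(V_u\setminus V_v)\le k^+ .
\end{equation}
Indeed, the class of a vertex is determined by its class in $V_u$ and by its colors to and from one vertex of each class of $V_v$.

\begin{lemma}\label{lemma-blocks}
Given a layout $T$ of $X$ of width at most $k$ and an integer $b\ge1$, one can compute in polynomial time
\begin{itemize}
\item a decomposition of $T$ into at most $1+3|X|/b$ blocks with at most $2b$ leaves each, and
\item a layout $T'$ of $X$ of width at most $k^+$ in which the leaves of each of these blocks form a subtree.
\end{itemize}
\end{lemma}

\begin{proof}
Call $u$ big if $|V_u|>b$. If the root is not big, we use one block. Otherwise, the subtree at each big node without a big child becomes a block. There are $\ell\le|X|/b$ such nodes. The big nodes with exactly one big child form at most $2\ell-1$ maximal paths. We walk up each path and collect its nodes together with the small subtrees that hang from them. We close a context whenever it has at least $b$ leaves or the path ends. All blocks have at most $2b$ leaves. At most $|X|/b$ of them have $b$ or more leaves, and at most $2\ell-1$ have fewer.

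To obtain $T'$, replace each context by a node with two children. The first is the hole $v$. The second is the context itself, with the hole deleted and its parent suppressed. Every new leaf set has the form $V_u\setminus V_v$, so \eqref{eq-context} applies.
\end{proof}

A \emph{piece} of a set $Y\subseteq V$ is the structure $G[Y]$ whose ports are the classes of $Y$, numbered $1,\dots,\kappa(Y)$ in some order.

\subsection{Binary coding}\label{sec-coding}

We now define $E(G)$ for a structure with $n$ vertices. Compute a layout by Lemma~\ref{lemma-layout}. Let $k$ be its width and $K=(k^+)^+$. Apply Lemma~\ref{lemma-blocks} with the parameter $1+\lceil\log^4n\rceil$, and call the resulting subtrees \emph{superblocks}. Apply it again inside each superblock with
$$b=\max\{2,\lfloor(\log n)/(4D_K)\rfloor\}.$$
(Superblocks are needed only in Section~\ref{sec-queries}.) We obtain a layout of width at most $K$ that is decomposed into $m=\Oh(n/\log n)$ subtrees with at most $2b$ leaves each. In the corresponding $K$-term these subtrees evaluate to pieces $p_1,\dots,p_m$, which we regard up to isomorphism.

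The \emph{block grammar} of $G$ has one nonterminal for each distinct piece, whose right-hand side is a $K$-term for that piece. The start rule is the rest of the term, with nonterminals at its $m$ leaves. The word $E(G)$ consists of the following parts, where all numbers are written in a self-delimiting way:
\begin{itemize}
\item the numbers $K$ and $m$, and the number of distinct pieces;
\item for each distinct piece $p$, its size, its term and its frequency $m_p$;
\item the start rule without its leaf symbols, in $\Oh(m)$ bits;
\item $p_1,\dots,p_m$ in the canonical prefix code with lengths $\lceil\log(m/m_p)\rceil$.
\end{itemize}

\begin{lemma}\label{lemma-coding}
$E$ is an encoder. On every class of bounded width, encoding and decoding take polynomial time, and
$$H(p_1,\dots,p_m)\le|E(G)|\le H(p_1,\dots,p_m)+\Oh(n/\log n).$$
\end{lemma}

\begin{proof}
The word can be parsed from left to right, and the grammar evaluates to a copy of $G$. For large $n$ there are at most $2^{2bD_K+1}\le2\sqrt n$ distinct pieces, so the first two parts take $\Oh(\sqrt n\log n)$ bits. The bounds follow.

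It remains to test whether a term with at most $2b$ leaves evaluates to a given piece $p$. There are $(K+1)^{2b}=n^{\Oh(1)}$ subsets of $p$ with an assignment of ports. Going bottom-up, we determine for each subterm those that are isomorphic to its value.
\end{proof}

\section{Entropy bounds for binary encoded block grammars}\label{sec-bounds}

Fix a source $f$ with underlying function $w$. If $w$ is hereditary, let $K$ be any bound on the width of its support. Otherwise fix $K$ and $\A$ as in \eqref{eq-cf}. Call a $K$-term $t$ \emph{good} if $w(\val(t))>0$ and, in the second case, $\A(t)=w(\val(t))$. Every structure in the support has a good term. For a hereditary source, and for a finite-state source with its automaton, all $K$-terms of such a structure are good.

Let $e\ge1$. A ported structure $p$ is an \emph{$e$-part} of a structure $J$ if the following hold:
\begin{itemize}
\item the ports that occur in $p$ are $1,\dots,\kappa$ for some $1\le\kappa\le e$;
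\item there are disjoint vertex sets $Y,W$ of $J$ with $|Y|=|J|-e$, and an isomorphism from $J[Y]$ to the underlying structure of $p$, under which two vertices get the same port if and only if they agree on $W$.
\end{itemize}
Let $F_e(p)$ be the maximum of $f(J)$ over all $J$ that have $p$ as an $e$-part. A structure with $N>e$ vertices has at most $N^e\cdot2^e\cdot e!\le N^{3e}$ different $e$-parts. Hence
\begin{equation}\label{eq-kraft}
\sum_{|p|=N-e}F_e(p)\le N^{3e}Z_N .
\end{equation}

\begin{lemma}\label{lemma-product}
There are integers $c,d\ge1$ with the following property, where $d=1$ if $f$ is hereditary. Let $t$ be a good term for $G$ with a decomposition. Partition $V$ into sets $Y_1,\dots,Y_g$, where $Y_j$ consists of the leaves of $m_j\ge1$ blocks, and let $p_j$ be a piece of $Y_j$. Let $e_j\ge cm_j$ be integers such that $N_j=|Y_j|+e_j$ satisfies $N_j\le|G|$ and $N_j\equiv|G|\pmod d$. Then
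$$f(G)\le\prod_{j=1}^gN_j^{ce_j}F_{e_j}(p_j).$$
\end{lemma}

\begin{proof}
By \eqref{eq-context} we have $\kappa(Y_j)\le K^+m_j$, which is at most $e_j$ if $c\ge K^+$. Choose $W_j\subseteq V\setminus Y_j$ such that vertices from different classes of $Y_j$ do not agree on $W_j$. Adding one separating vertex at a time, we can achieve $|W_j|<K^+m_j$. We will construct structures $J_j$ with $N_j$ vertices that contain $G[Y_j\cup W_j]$ as an induced substructure and satisfy
\begin{equation}\label{eq-weights}
w(G)\le\prod_jM^{6e_j}w(J_j)
\end{equation}
for a constant $M\ge2$. In the hereditary case we just add further vertices of $G$ to $Y_j\cup W_j$. In the other case, choose $M$ such that $\A$ has at most $M$ states and all its non-zero weights lie in $[1/M,M]$.

\smallskip
\emph{Step 1: fixing the states.} Let $m=\sum_jm_j$. Group the runs on $t$ by their states at the roots of the blocks and at the nodes outside all blocks. This also fixes the states at the holes. There are at most $M^{2m}$ groups, and we take one of maximal total weight. This total is a product of at most $m$ single weights and of numbers $a_1,\dots,a_m$. Here $a_i$ is the total weight of the runs on the $i^{th}$ block with the given states at its root and hole. Thus
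\begin{equation}\label{eq-factor}
w(G)=\A(t)\le M^{3m}a_1\cdots a_m .
\end{equation}
Fix a run of positive weight from this group.

\smallskip
\emph{Step 2: shrinking the surroundings of $Y_j$.} A context has the \emph{profile} $(q,q',h)$ if it has a run of positive weight with $q$ at the hole and $q'$ at the root, and if it transforms the ports of the vertices below the hole by $h:[K]\to[K]$. A term has the profile $q'$ if it has a run of positive weight with $q'$ at the root. (Final weights are ignored here.) There are finitely many profiles, and each defines a regular tree language. By Parikh's theorem, the numbers of leaves in each of these languages form an ultimately periodic set. So there are $z_0>d\ge1$ such that for every term or context with $z\ge z_0$ leaves and a given profile, there is one with $z-d$ leaves and that profile.

Fix $j$. Its \emph{items} are the $m_j$ blocks that make up $Y_j$ and the leaves in $W_j$. There are $s\le(K^++1)m_j$ items. Keep all nodes of the items and the lowest common ancestors of their roots. The other nodes form at most $3s$ connected components. Each component has at most one kept node directly below it, so it is a term or a context. The fixed run gives it a profile.

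Let $c\ge K^++3(K^++1)z_0$. As long as the term has more than $N_j$ leaves, the components have more than $e_j-|W_j|\ge3sz_0$ leaves. We can then replace one of them by a term or context with the same profile and $d$ fewer leaves. Since $N_j\equiv|G|\pmod d$, we end with a term $t_j$ that has exactly $N_j$ leaves. Let $J_j=\val(t_j)$.

The colors between two kept leaves are set at a kept node, and the ports of these leaves at that node have not changed. Hence $J_j$ contains $G[Y_j\cup W_j]$ as an induced substructure. Outside the $m_j$ kept blocks, $t_j$ has fewer than $2e_j+m_j\le3e_j$ nodes. The profiles provide a run of positive weight on these nodes that fits the fixed states. Therefore
$$w(J_j)\ge\A(t_j)\ge M^{-3e_j}\prod_ia_i ,$$
where $i$ ranges over the blocks of $Y_j$. Together with \eqref{eq-factor} this proves \eqref{eq-weights}.

\smallskip
\emph{Step 3: automorphisms.} Every automorphism of $p_j$ extends to $G$ by the identity, so $|\Aut(G)|\ge\prod_j|\Aut(p_j)|$. An automorphism of $J_j$ that fixes the $e_j$ vertices outside $Y_j$ fixes $W_j$ pointwise, and hence restricts to an automorphism of $p_j$. So $|\Aut(J_j)|\le N_j^{e_j}|\Aut(p_j)|$. For both forms of $f$, \eqref{eq-weights} now gives
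$$f(G)\le\prod_jM^{6e_j}N_j^{e_j}f(J_j).$$
Since $p_j$ is an $e_j$-part of $J_j$ and $N_j\ge2$, the lemma follows once $c\ge1+6\log M$.
\end{proof}

The lemma remains true if $d$ is replaced by a multiple. We first apply it to small pieces.

\begin{lemma}\label{lemma-entropy}
Fix $r$ and reals $a\ge0$ and $\gamma$ such that $Z_N\le N^a2^{\gamma N}$ for all $N\ge2$ with $N\equiv r\pmod d$. Let $n\equiv r\pmod d$ be large and $2\le b\le\log n$. Suppose that a good term for an $n$-vertex structure $G$ is decomposed into $m$ blocks with at most $2b$ leaves each, and let $p_1,\dots,p_m$ be pieces of their leaf sets. Then
$$H(p_1,\dots,p_m)\le-\log f(G)+\gamma n+\Oh(m\log b).$$
\end{lemma}

\begin{proof}
For a ported structure $p$ with $|p|\le2b$, let $e(p)$ be the least $e\ge c$ with $|p|+e\equiv r\pmod d$. Then $e(p)<c+d$, and $N(p)=|p|+e(p)$ is at most $B=2b+c+d\le n$. Put $q(p)=F_{e(p)}(p)\,2^{-\gamma N(p)}$. Applying \eqref{eq-kraft} to each size gives
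$$\sum_pq(p)\le2b\cdot B^{3(c+d)+a}=b^{\Oh(1)}.$$
Lemma~\ref{lemma-product} with $m_j=1$, together with $\sum_jN(p_j)=n+\Oh(m)$, gives
$$-\sum_j\log q(p_j)\le-\log f(G)+\gamma n+\Oh(m\log b).$$
Now use \eqref{eq-shannon}.
\end{proof}

Lemma~\ref{lemma-entropy} compares the code with an upper estimate for $Z_n$. To compare it with $Z_n$ itself, we apply Lemma~\ref{lemma-product} to large pieces.

\begin{theorem}\label{thm-growth}
For every hereditary or context-free source there is $d\ge1$ such that for every $r$, either $Z_n=0$ for all large $n\equiv r\pmod d$, or $(\log Z_n)/n$ converges to a real number $\gamma_r$ along these $n$. For a hereditary source one can take $d=1$.
\end{theorem}

\begin{proof}
Let $n$ be large and $N\ge n^2$ with $N\equiv n\pmod d$. Consider a structure $G$ with $N$ vertices and $f(G)>0$. Apply Lemma~\ref{lemma-blocks} with $b=\lceil\sqrt n\rceil$ to the shape of a good term for $G$. We get $m=\Oh(N/\sqrt n)$ blocks, whose leaf sets are intervals in the leaf order of a layout $T'$ of width at most $K^+$.

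Give a block with $x$ leaves the cost $x+c$, which is at most $s=2b+c$. Going from left to right, combine the blocks greedily into sets $Y_1,\dots,Y_g$ of cost at most $n$. Then $e_j=n-|Y_j|\ge cm_j$, so Lemma~\ref{lemma-product} applies with $N_j=n$. All sets but the last cost more than $n-s$. Hence $(g-1)(n-s)\le N+cm$, and
$$e:=\sum_je_j=gn-N=\Oh(N/\sqrt n).$$

Represent each class of each $Y_j$ by its leftmost vertex, and let $p_j$ be the piece of $Y_j$ whose classes are numbered in the order of these representatives. The set $R$ of all representatives has at most $e$ elements. The color of a pair of vertices from different sets $Y_i,Y_j$ is the color of the pair of their representatives. So $G$ is determined up to isomorphism by $p_1,\dots,p_g$ and the structure $G[R]$ with its left-to-right order. Restricting $T'$ to $R$ gives a $K^+$-term for this ordered structure. Given the pieces, it therefore has $2^{\Oh(e)}$ possible values.

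The number $e$ determines $g=(N+e)/n$, and there are at most $2^e$ sequences $e_1,\dots,e_g$. We sum the bound of Lemma~\ref{lemma-product} over all these data and use \eqref{eq-kraft} for each $j$:
$$Z_N\le\sum_{e=\Oh(N/\sqrt n)}2^{\Oh(e)}\,n^{(c+3)e}\,Z_n^{(N+e)/n}.$$
Since $Z_n^{e/n}\le2^{\Oh(e)}$, we obtain, with $\log0=-\infty$,
\begin{equation}\label{eq-subadd}
\frac{\log Z_N}{N}\le\frac{\log Z_n}{n}+\Oh\Big(\frac{\log n}{\sqrt n}\Big).
\end{equation}
Suppose that $Z_N>0$ for infinitely many $N\equiv r\pmod d$. Then the upper limit $\gamma_r$ of the left-hand side along these $N$ is finite. By \eqref{eq-subadd}, the lower limit is at least $\gamma_r$.
\end{proof}

\begin{theorem}\label{thm-main}
For every finite-state or hereditary source $f$ and every $n$-vertex structure $G$ with $f(G)>0$ we have
$$|E(G)|\le-\log P_n(G)+o(n).$$
Moreover, if $Z_N\le N^a2^{\gamma N}$ for all $N\ge2$, then
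\begin{equation}\label{eq-rate}
|E(G)|\le-\log f(G)+\gamma n+\Oh\Big(\frac{n\log\log n}{\log n}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Choose $K$ so large that it bounds the width of every layout that $E$ constructs on the support of $f$. The final layout for $G$ is the shape of a $K$-term, and this term is good. We have $b=\Theta(\log n)$ and $m=\Oh(n/\log n)$, so Lemmas~\ref{lemma-coding} and~\ref{lemma-entropy} give \eqref{eq-rate}.

For the first claim, fix a residue $r$ for which $\gamma_r$ exists, and let $\varepsilon>0$. By Theorem~\ref{thm-growth}, the hypothesis of Lemma~\ref{lemma-entropy} holds with $\gamma=\gamma_r+\varepsilon$ and some $a$. By the same theorem, $\gamma_rn=\log Z_n+o(n)$ for $n\equiv r\pmod d$. Hence
$$|E(G)|\le-\log f(G)+\log Z_n+\varepsilon n+o(n).$$
There are finitely many residues, and $\varepsilon$ was arbitrary.
\end{proof}

\begin{corollary}\label{cor-classes}
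If $\C$ has bounded width and is hereditary or CMSO-definable, then $|E(G)|\le\log|\C_n|+o(n)$ for all $G\in\C_n$.
\end{corollary}

If $Z_n$ is within a polynomial factor of $2^{\gamma n}$, then \eqref{eq-rate} bounds the redundancy by $\Oh(n\log\log n/\log n)$. For a tree process, with or without hidden states, \eqref{eq-rate} applies with $\gamma=0$.

This also yields $|E(t)|\le H_k(t)+o(n)$ for binary trees $t$ with $n$ nodes, if $k$ and the alphabet are fixed. Indeed, the empirical $k^{th}$-order process of $t$ gives $t$ the probability $2^{-H_k(t)}$ \cite{HLS19}. For every $\varepsilon>0$ there is a finite set of $k^{th}$-order processes such that every other one is dominated by a member of the set, up to a factor $2^\varepsilon$ in each probability. We apply \eqref{eq-rate} to these finitely many processes.

\section{Extension to context-free sources}

A class is \emph{context-free} if it consists of the values of a regular set of $K$-terms. These are the classes generated by vertex replacement grammars \cite{CE12}. Their indicator functions satisfy \eqref{eq-cf} with a deterministic automaton. For a stochastic grammar, \eqref{eq-cf} is the probability of the most likely term for $G$.

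Now the choice of the layout matters. For the class of paths that spell a palindrome, a piece has to contain matching parts of both halves. On the following inputs we can search for a suitable layout. Fix a color that stands for non-edges, and call $u\ne v$ adjacent unless both $\mu(u,v)$ and $\mu(v,u)$ have this color. Ordered trees, given by first-child and next-sibling edges, are then connected and have degree at most three.

\begin{theorem}\label{thm-cf}
For all $K$ and $\Delta$ there is a polynomial-time encoder $E'$ for connected structures of degree at most $\Delta$ with the following property. For every context-free source given by an automaton on $K$-terms, and every such structure $G$ with $n$ vertices and $f(G)>0$,
$$|E'(G)|\le-\log P_n(G)+o(n).$$
\end{theorem}

\begin{proof}
Call $X\subseteq V$ \emph{narrow} if $\kappa(X)\le K^+$. A class of $X$ that has a neighbor outside $X$ has at most $\Delta$ vertices. So at most $K^+\Delta^2$ edges leave a narrow set. By connectivity these edges determine the set up to complement. We can therefore list all narrow sets in polynomial time.

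Let $n$ be large and $b=\lceil\sqrt{\log\log n}\,\rceil$. Let $\Pi$ be the set of ported structures built by $K^+$-terms with at most $2b$ leaves, up to isomorphism. Since $|\Pi|=2^{\Oh(b)}$, there are $n^{o(1)}$ functions $\ell:\Pi\to[\lceil\log|\Pi|\rceil+1]$ with $\sum_p2^{-\ell(p)}\le1$. For each of them we compute the cost of every narrow set $X$ by dynamic programming. It is the minimum of
\begin{itemize}
\item $D_{K^+}+\ell(p)$, over the pieces $p\in\Pi$ of $X$, and
\item the sum of the costs of $X_1$ and $X_2$, over the partitions of $X$ into two non-empty narrow sets.
\end{itemize}
For the $\ell$ that minimizes the cost of $V$, we output $b$, $\ell$, the start rule found, and its pieces in a prefix code with lengths $\ell$. The length is at most the cost of $V$ plus $n^{o(1)}$. If $n$ is small or the cost is infinite, we output a flag and the matrix of $G$.

Apply Lemma~\ref{lemma-blocks} to a good term for $G$. This gives $m=\Oh(n/b)$ pieces $p_1,\dots,p_m\in\Pi$ and a layout all of whose leaf sets are narrow. The function $\ell(p)=1+\min\{\lceil\log(m/m_p)\rceil,\lceil\log|\Pi|\rceil\}$ is among those tried. Hence the cost is at most $H(p_1,\dots,p_m)+\Oh(m)$. Since $m\log b=o(n)$, we conclude with Lemma~\ref{lemma-entropy} and Theorem~\ref{thm-growth} as in the proof of Theorem~\ref{thm-main}.
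\end{proof}

The assumptions on degree and connectivity were used only for the running time. We do not know whether they can be removed.

\section{Queries on the compressed structure}\label{sec-queries}

Monadic second-order queries on trees can be enumerated with constant delay using $\Oh(n)$ machine words; see e.g.\ \cite{KS13}. We have only $o(n)$ bits to spare. We use a word RAM with words of $\Theta(\log n)$ bits. Let $t$ be the term derived by the block grammar of $G$, and name the vertices $1,\dots,n$ by the leaf order of $t$.

Fix a CMSO formula $\psi(x_1,\dots,x_r,y)$ with free vertex variables, and a deterministic automaton for it with state set $Q$. An \emph{index} for a subterm supports two operations in constant time:
\begin{itemize}
\item $\mathsf{state}(\sigma)$ returns the root state, where $\sigma$ places some of the variables on leaves.
\item $\mathsf{next}(\sigma,F,i)$, where $\sigma$ places some of $x_1,\dots,x_r$ and $F\subseteq Q$, returns the first leaf $i'\ge i$ such that placing $y$ on $i'$ yields a root state in $F$, or reports that there is none.
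\end{itemize}

\begin{lemma}\label{lemma-index}
Let a term consist of a top part $s$ whose leaves are replaced by terms $t_1,\dots,t_m$. Suppose that each $t_j$ has an index, and that leaf numbers can be converted to and from pairs $(j,\text{position in }t_j)$ in constant time. Then $\Oh(m\log^2(m+1))$ further bits give an index for the whole term.
\end{lemma}

\begin{proof}
Consider a path in $s$ from a node $v$ up to an ancestor $u$, and assume that no $x_i$ lies in the subterms that hang from it. The \emph{record} of the path contains:
\begin{itemize}
\item the map from the state at $v$ to the state at $u$, if $y$ does not lie in these subterms either;
\item for each state at $v$, each $F\subseteq Q$ and each side of the path, the least $j$ such that $t_j$ hangs on that side and placing $y$ on some leaf of $t_j$ yields a state from $F$ at $u$.
\end{itemize}
A record takes $\Oh(\log(m+1))$ bits. The record of a concatenation of two paths can be computed from their records in constant time: for the lower path use the preimage of $F$ under the upper map, and for the upper path use the image of the state under the lower map.

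Take a centroid decomposition of $s$. Every node lies in $\Oh(\log(m+1))$ components. For each of them, store the record of the path between the node and the centroid, if one is an ancestor of the other. Add tables for lowest common ancestors in $s$ and in the centroid tree, with constant query time \cite{BF00}. All this fits the space bound. The lowest common ancestor of $v$ and $u$ in the centroid tree lies on the path from $v$ to $u$. So every record is obtained from two stored ones.

In a query, call $t_j$ special if $j=1$ or if it contains a placed variable or the leaf $i$. The special leaves of $s$ and their lowest common ancestors are joined to each other and to the root by $\Oh(1)$ paths. For $\mathsf{state}$, we call $\mathsf{state}$ on the special terms and propagate the results along these paths.

For $\mathsf{next}$, the same propagation gives the state at the bottom of each path. By trying all states, it also gives the set of states at its top that lead into $F$. The terms on one side of a path are consecutive and not special, so they lie all before or all after $i$. Hence the answer lies in a special term or in one of the $\Oh(1)$ terms named by the records. For each such $t_j$ that does not lie before $i$, we compute the set of its root states that lead into $F$ and call $\mathsf{next}$ on $t_j$. We return the least result.
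\end{proof}

\begin{theorem}\label{thm-queries}
Fix $\psi$ and a class of bounded width. For every member $G$ with $n$ vertices one can construct in polynomial time a data structure with
$$|E(G)|+\Oh\big(n(\log\log n)^2/\log n\big)$$
bits that determines $G$ and, given vertices $a_1,\dots,a_r,i$, finds in constant time the least $y\ge i$ with $G\models\psi(a_1,\dots,a_r,y)$, if there is one.
\end{theorem}

\begin{proof}
Keep the first three parts of $E(G)$. Sort the distinct pieces by decreasing frequency and write each $p_j$ as its rank in binary. The rank of $p$ is at most $m/m_p$, so this takes at most $H(p_1,\dots,p_m)+m\le|E(G)|+m$ bits, which is $\Oh(n)$.

A bit vector of length $\Oh(n)$ with $\Oh(n/\log n)$ ones can be stored in $\Oh(n\log\log n/\log n)$ bits with constant-time rank and select \cite{RRR07}. We use such vectors to mark the first bit of each code word and the first vertex of each block and superblock. They provide access to $p_j$ and all conversions needed in Lemma~\ref{lemma-index}.

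For each of the $\Oh(\sqrt n)$ distinct pieces we tabulate both operations on its term. This takes $\sqrt n\log^{\Oh(1)}n$ bits and gives an index for every block. Lemma~\ref{lemma-index} gives indices for all superblocks with $\Oh(m(\log\log n)^2)$ bits in total, plus one pointer for each superblock. There are $\Oh(n/\log^4n)$ superblocks, so a second application gives an index for $t$ with $\Oh(n/\log^2n)$ more bits. A query is a call of $\mathsf{next}$ with the set of accepting states.
\end{proof}

For example, one can test adjacency and reachability, list neighbors with constant delay, and find parents and lowest common ancestors in trees.

\section{Bounded treewidth versus planar graphs}

Planar graphs also split into small pieces, and many planar classes have optimal encodings \cite{BF10,Lu14}. Nevertheless, Corollary~\ref{cor-classes} fails for definable planar classes, even if the encoder may depend on the class. Pseudorandom sets are a known obstacle to efficient compression \cite{GS91}. We show that one can be defined on grids.

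\begin{theorem}\label{thm-planar}
If one-way functions exist, then there is an MSO-definable class $\C$ of vertex-colored square grids with $\log|\C_n|\le\sqrt n+1$ such that, for every $\varepsilon>0$, every polynomial-time encoder uses more than $(1-\varepsilon)|G|$ bits for infinitely many $G\in\C$.
\end{theorem}

\begin{proof}
By \cite{HILL99,GGM86} there is a polynomial-time computable family of functions $\Phi_s:\{0,1\}^\ell\times\{0,1\}^\ell\to\{0,1\}$, $s\in\{0,1\}^\ell$, such that no polynomial-time oracle algorithm distinguishes $\Phi_s$ for a random $s$ from a random function with non-negligible advantage. Fix a Turing machine with one right-infinite tape that reads $s,i,j$ on three tracks and computes $\Phi_s(i,j)$ in at most $\ell^a$ steps for large $\ell$, where $a\ge1$ is an integer.

Color the vertex in row $i$ and column $j$ of the $N\times N$ grid, $0\le i,j<N$, with $i\bmod3$, $j\bmod3$ and a bit $\beta_{ij}$. Such grids, their directions, rows, columns and diagonal are MSO-definable in the standard way \cite{CE12}. A grid belongs to $\C$ if there are $\ell$ with $\ell\le N\le2^\ell$ and $s\in\{0,1\}^\ell$ such that, for all $i,j$, the machine halts on $s,i,j$ within $N-1$ steps with output $\beta_{ij}$. For $n=N^2$ we have $|\C_n|\le2^{N+1}$.

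The defining sentence guesses the first $\ell$ columns and the seed $s$ in row $0$. It also guesses a set within the first $\ell$ columns that spells $i$ in binary in each row $i$. For this it checks that row $0$ spells zero and that each row spells the successor of the previous one. It then states that for every vertex $(i,j)$ there are sets that describe a computation with output $\beta_{ij}$, one configuration per row. The input $i$ is copied along the columns from row $i$. The input $j$ is copied from the row in which column $j$ meets the diagonal.

Suppose that an encoder uses at most $(1-\varepsilon)n$ bits on all large members of $\C$. Given an oracle, put $N=\ell^a+1$, fill the grid with the $n=N^2$ oracle values, and accept if its encoding has at most $(1-\varepsilon)n$ bits. For large $\ell$, every $\Phi_s$ is accepted. At most eight colorings of the grid share a code word, so a random function is accepted with probability at most $16\cdot2^{-\varepsilon n}$. This is a contradiction.
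\end{proof}

\begin{corollary}\label{cor-dichotomy}
Assume that one-way functions exist. For a minor-closed class $\mathcal{M}$ the following are equivalent:
\begin{itemize}
\item[(i)] $\mathcal{M}$ has bounded treewidth.
\item[(ii)] Every CMSO-definable class $\C$ of vertex-colored graphs from $\mathcal{M}$ has a polynomial-time encoder that uses at most $\log|\C_n|+o(n)$ bits on $\C_n$.
\end{itemize}
\end{corollary}

\begin{proof}
Corollary~\ref{cor-classes} shows that (i) implies (ii). If (i) fails, then $\mathcal{M}$ contains all planar graphs \cite{RS86}, and Theorem~\ref{thm-planar} applies.
\end{proof}

Some complexity assumption is necessary. If $\mathsf{P}=\mathsf{PSPACE}$, then for every definable class the rank of $G$ among the isomorphism classes in $\C_n$ can be computed in polynomial time, and (ii) always holds.

\end{document}
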